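\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\title{Nonnegative $k$-sums below the Manickam--Mikl\'os--Singhi range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(n,k)$ be the least possible number of nonnegative $k$-sums among $n$ real numbers with nonnegative total. The conjecture of Manickam, Mikl\'os and Singhi that $A(n,k)=\binom{n-1}{k-1}$ for $n\ge 4k$ was proved very recently, and for large $k$ it has been extended to $n\ge(4-\delta)k$ with an unspecified $\delta>0$. We prove this formula for all large $k$ and $n\ge 31k/8$. We also determine $A(n,k)$ in two linear ranges where the formula fails. For an absolute constant $c>0$, it equals $\binom{n-3}{k}$ when $3k<n\le(3+c)k$, and $\binom{n-2}{k}$ when $2k<n\le(2+c)k$. In all three ranges the extremal family is unique.
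\end{abstract}

\section{Introduction}

Suppose that $x_1+\dots+x_n\ge0$. How few of the $k$-element subsets of $[n]$ can have a nonnegative sum? Write $A(n,k)$ for the answer. Two constructions give natural upper bounds. If one number is $n-1$ and the others are $-1$, the nonnegative sets form a \emph{star}, so $A(n,k)\le\binom{n-1}{k-1}$. If $n>\ell k$, we may instead take $\ell$ numbers equal to $-(n-\ell)$ and the rest equal to $\ell$. A $k$-set containing one of the negative numbers then has sum at most $\ell k-n<0$, so
\begin{equation}\label{eq:upper}
A(n,k)\le\binom{n-\ell}{k}\qquad(n>\ell k).
\end{equation}
With $\ell=3$, this beats the star at $n=3k+1$ for every $k\ge3$ \cite{BM,MM}.

Let $f(k)$ be the least integer such that the star is optimal for all $n\ge f(k)$. Manickam, Mikl\'os and Singhi \cite{MM,MS} conjectured that $f(k)\le4k$. Alon, Huang and Sudakov \cite{AHS} obtained the first polynomial bound, $f(k)\le33k^2$. It was improved to $8k^2$ by Chowdhury, Sarkis and Shahriari \cite{CSS} and to $10^{46}k$ by Pokrovskiy \cite{Po}. The conjecture has now been proved in three papers: by Fan and Chen \cite{FC}, by Iarovikova, Kupavskii and Tian \cite{IKT}, and by Wen and Lv \cite{WL}. Wen and Lv also showed that $f(k)\le(4-\delta)k$ for some absolute $\delta>0$ and all large $k$.

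The true threshold should be lower. Hartke and Stolee \cite{HS} computed $f(k)$ for $k\le7$ and conjectured that $f(k)/k\to3.147899\ldots$, the ratio at which the star overtakes \eqref{eq:upper} with $\ell=3$. Their work, and a more general conjecture of Ahlswede and Khachatrian \cite{AK}, point to the following statement.

\begin{conj}\label{conj}
If $n>3k$, then $A(n,k)=\min\big\{\binom{n-1}{k-1},\binom{n-3}{k}\big\}$.
\end{conj}

We do not prove this conjecture in full, but we establish it at both ends of the interval $3k<n<4k$. Our first result shows that $f(k)\le\lceil3.875k\rceil$ for large $k$.

\begin{thm}\label{main}
Let $k$ be sufficiently large and let $n\ge31k/8$. Any $n$ real numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums. Equality holds only if the nonnegative sets are exactly those containing the largest number.
\end{thm}

Less is known where the star is not optimal. It is shown in \cite{IKT} that $A(n,k)/\binom{n-1}{k-1}$ is at least $1/2$ for $2k\le n\le3k$, which is asymptotically sharp at $n=2k+1$, and at least $16/21$ for $3k\le n\le4k$. For the classical example, \cite{FC} gives $A(3k+1,k)\ge\frac78\binom{3k-2}{k}$. Our second result gives the exact answer in two linear ranges.

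\begin{thm}\label{windows}
There is an absolute constant $c>0$ such that, if $\ell\in\{2,3\}$ and $\ell k<n\le(\ell+c)k$, then
$$A(n,k)=\binom{n-\ell}{k}.$$
The minimum is attained only if the nonnegative sets are exactly those avoiding the $\ell$ smallest numbers.
\end{thm}

The proof of Theorem \ref{main} follows the two-round scheme of \cite{FC,IKT} and uses two moment inequalities from \cite{IKT}. The new ingredient is Lemma \ref{key}, an estimate that is asymptotically sharp just below $n=3k$. For Theorem \ref{windows} we mark the smallest entries and average over partitions, as was done for $n=3k+1$ in \cite{FC,IKT}. Here a linear number of elements is left out of each partition, and we control their sum by a small deviation lemma for sampling without replacement.

Section \ref{pairs} collects the tools for counting disjoint pairs. Theorem \ref{main} is proved in Section \ref{star} and Theorem \ref{windows} in Section \ref{small}. We close with some consequences and with what remains open.

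\section{Nonnegative $k$-sums and disjoint pairs}\label{pairs}

Write $x(S)=\sum_{i\in S}x_i$, and call $S$ \emph{negative} or \emph{nonnegative} according to the sign of $x(S)$. Put $y_\pm=\max\{\pm y,0\}$. Random sets are always uniformly distributed. Subtracting the mean from every $x_i$ can only shrink the family of nonnegative sets. So in both theorems, including their equality statements, we may assume that
$$x_1\ge\dots\ge x_n,\qquad \sum_i x_i=0,\qquad x_1>0.$$
Let $p=k/n$, $q=1-p$ and $r=p/q$. For a random $k$-set $S$, define
$$\mu=\Pr(x(S)\ge0),\qquad \alpha=\Pr(x(S)<0\mid1\in S),\qquad \beta=\Pr(x(S)\ge0\mid1\notin S).$$
Then $\mu=p(1-\alpha)+q\beta$, and the star bound $\mu\ge p$ is equivalent to $\beta\ge r\alpha$.

The following observation goes back to \cite{MM}. Suppose that in every list of $n-k$ numbers with positive total, a proportion at least $h$ of the $k$-sets is nonnegative. Choose a random $k$-set $A$ containing $1$, and then a random $k$-set $B$ disjoint from $A$. The complement of a negative set has positive total, so
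\begin{equation}\label{eq:step}
\beta\ge\Pr(x(A)<0,\ x(B)\ge0)\ge h\alpha .
\end{equation}

The first inequality in \eqref{eq:step} can be improved by a spectral argument. Let $N\ge2k$ and $\rho=k/(N-k)$. Let $K$ be the operator that averages a function on the $k$-subsets of $[N]$ over the $k$-sets disjoint from its argument. On functions of mean zero, its eigenvalues are $(-1)^i\binom ki/\binom{N-k}i$ for $1\le i\le k$ \cite{De}, and these lie in $[-\rho,\rho^2]$. Versions of the next lemma appear in each of \cite{FC,IKT,WL}.

\begin{lemma}\label{spectral}
Let $\varphi$ and $\psi$ be $[0,1]$-valued functions on the $(k-1)$-subsets and the $k$-subsets of $[N]$, with means $y$ and $z$. Suppose that $\varphi(A)\psi(B)=0$ whenever $A\subset B$. Put $\tau=\rho(1-\rho)/2$. For a random disjoint pair $(A,B)$,
$$\E\,\varphi(A)\psi(B)\le(1+\tau)yz+(\rho-\tau)\sqrt{y(1-y)z(1-z)}.$$
\end{lemma}

\begin{proof}
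Let $\Phi(S)$ be the average of $\varphi$ over the $(k-1)$-subsets of the $k$-set $S$. Then $\Phi$ has mean $y$, takes values in $[0,1]$, and satisfies $\Phi\psi=0$. The expectation in question therefore equals
$$\langle\Phi,(K+\tau I)\psi\rangle=(1+\tau)yz+\langle\Phi-y,(K+\tau I)(\psi-z)\rangle .$$
Since $\rho^2+\tau=\rho-\tau$, the norm of $K+\tau I$ on functions of mean zero is at most $\rho-\tau$. Now apply Cauchy--Schwarz.
\end{proof}

We also need a standard fact about sets of different sizes. For $s+j\le N$, the squared singular values of the normalized disjointness matrix between $s$-sets and $j$-sets are $\binom si\binom ji/\big(\binom{N-s}i\binom{N-j}i\big)$; see, for example, \cite[Section 2.2]{WL}. They are nonincreasing in $i$, which gives the following.

\begin{lemma}\label{mixing}
Let $\varphi$ be a function on the $j$-subsets of $[N]$. For an $s$-set $R$, let $\tilde\varphi(R)$ be the average of $\varphi$ over the $j$-sets disjoint from $R$. Then
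$$\Var\tilde\varphi\le\frac{sj}{(N-s)(N-j)}\Var\varphi.$$
\end{lemma}

A first value of $h$ in \eqref{eq:step} comes from the next inequality.

\begin{lemma}[{\cite[Corollary 8]{IKT}}]\label{pos}
Let $2\le j\le N/2$, let $y_0,y_1,\dots,y_N$ be real, and let $Y=y_0+y(S)$ for a random $j$-set $S\subset[N]$. Then
$$\frac{j(N-j-1)}{N(N-1)}\,\E Y_+^2\le(\E Y_+)^2-\frac{j}{N-1}\,\E Y\,\E Y_+ .$$
\end{lemma}

Take $\E Y=0$ and use $(\E Y_+)^2\le\Pr(Y>0)\,\E Y_+^2$. For $j>N/2$, first pass to complements and change all signs. This gives the following bound, also from \cite{IKT}.

\begin{cor}\label{weak}
If $2\le j\le N-2$ and $\theta=j/N$, then a random $j$-sum of any $N$ real numbers is at least its expectation with probability at least $\theta(1-\theta)-1/N$.
\end{cor}

\section{Exchanges and the star bound}\label{star}

Inequality \eqref{eq:step} and Lemma \ref{spectral} show that $\alpha$ is large in a counterexample. We now prove a bound in the opposite direction. Throughout this section $X=x(S)$ for a random $k$-set $S$, and $o(1)$ tends to zero as $k\to\infty$, uniformly in $n$ and $x$.

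\begin{lemma}[{\cite[Lemma 9]{IKT}}]\label{exchange}
Let $2\le k\le n/2$, $\sum_i x_i=0$ and $\E X_+=1$. If $H>0$ and $-H/k\le x_i\le H/(n-k)$ for all $i$, then
$$\E X_+^2-\mu\,\E X^2\le\frac H{n-1}+\frac{\E X^2}{H}.$$
\end{lemma}

In \cite{IKT} this is compared with the Cauchy--Schwarz lower bound on $\E X_+^2$, which is refined in \cite{FC} by exchanging $x_1$ with another entry. We instead cut the sum into three parts, according to whether this exchange changes its sign, and estimate the parts separately.

\begin{lemma}\label{key}
Let $1/4\le p\le2/5$. Suppose that $\alpha\ge p$, that $\mu\le\lambda\le p$, and that
\begin{equation}\label{eq:hyp}
\frac{1-\lambda}{\lambda}\ge\frac{\lambda}{pq}+\frac1q+\frac1{10}.
\end{equation}
Then
\begin{equation}\label{eq:key}
(1-\lambda)\big[(2+p)\alpha-\beta-p(1+2p)\big]\le(\lambda+q)q\alpha+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Scale so that $\E X_+=\E X_-=1$. Lemma \ref{pos} applied to $\pm X$ gives $\E X_\pm^2\le1/(pq)+o(1)$. We have
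$$\E[X\mathbf 1_{i\in S}]=\frac{k(n-k)}{n(n-1)}x_i,\qquad \E X^2=\frac{k(n-k)}{n(n-1)}\sum_i x_i^2 .$$
Hence $|x_i|\le1/(pq)$ for all $i$, and $\sum_i x_i^2=O(1)$. We may therefore apply Lemma \ref{exchange} with $H=n\max\{qx_1,1/q\}$. As $\mu\le\lambda$, it gives
$$(1-\lambda)\E X_+^2\le\lambda\E X_-^2+\max\{qx_1,1/q\}+o(1).$$
By Cauchy--Schwarz, $\E X_+^2\ge1/\lambda$. If $x_1\le1/q^2$, these estimates contradict \eqref{eq:hyp} for large $k$. Thus $1/q^2<x_1\le1/(pq)$.

Now rescale, by a bounded factor, so that $x_1=1$. With $m=\E X_-$ we obtain
\begin{equation}\label{eq:ex}
m<q^2,\qquad (1-\lambda)\E X_+^2\le\lambda\E X_-^2+qm+o(1).
\end{equation}
Let $Z$ be the sum over a random $k$-set containing $1$, so that $\E Z=q+o(1)$. Replacing $1$ by a random index $j$ outside the set produces a random $k$-set avoiding $1$, with sum $Z'=Z-1+x_j$. Since $\E x_j^2=O(1/n)$, the first two moments of $Z'_\pm$ and $(Z-1)_\pm$ agree up to $o(1)$.

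Write $Z=\zeta+v-u$, where $u=Z_-$, $v=(Z-1)_+$ and $0\le\zeta\le1$. Put
$$\delta=\E u,\qquad \omega=\E[(1-\zeta)\mathbf 1_{Z\ge0}].$$
Then $\E(1-\zeta)=\alpha+\omega$ and $(Z-1)_-=u+1-\zeta$. It follows that
\begin{equation}\label{eq:first}
\E v=\alpha-p+\delta+\omega+o(1),\qquad m=\delta+q(\alpha+\omega)+o(1).
\end{equation}
In particular, \eqref{eq:ex} gives $\delta\le q(q-\alpha)+o(1)$.

We first treat the negative part. Lemma \ref{pos} applied to $-Z$ gives $\E u^2\le\delta^2/(pq)+\delta+o(1)$. Since $\zeta=0$ whenever $u>0$,
\begin{align}
\E X_-^2&=\E u^2+2q\delta+q\E(1-\zeta)^2+o(1)\nonumber\\
&\le\frac{\delta^2}{pq}+(1+2q)\delta+q(\alpha+\omega)+o(1).\label{eq:neg}
\end{align}
For the positive part we use $y^2\ge2y-1$ twice. Applied to $Z'$ on the event $Z'\ge0$, it gives $\E v^2\ge2\E v-\beta-o(1)$. Applied to $\zeta$ on the event $Z\ge0$, it gives $\E\zeta^2\ge1-\alpha-2\omega$. Since $\zeta=1$ whenever $v>0$, \eqref{eq:first} yields
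\begin{align}
\E X_+^2&=\E v^2+2p\E v+p\E\zeta^2+o(1)\nonumber\\
&\ge(2+p)\alpha-\beta-p(1+2p)+(2+2p)\delta+2\omega-o(1).\label{eq:pos}
\end{align}

Substituting \eqref{eq:first}--\eqref{eq:pos} in \eqref{eq:ex}, we obtain \eqref{eq:key} with the additional term
$$\delta\Big[\frac{\lambda\delta}{pq}+\lambda(1+2q)+q-(1-\lambda)(2+2p)\Big]+\omega\big[(\lambda+q)q-2(1-\lambda)\big]$$
on the right. Both brackets increase with $\lambda$, so they are at most their values at $\lambda=p$. There the first equals $\delta/q+p-q\le p-\alpha+o(1)\le o(1)$, and the second equals $-q$. This proves the lemma.
\end{proof}

The estimate is sharp. Let $n=3k-1$, and take three numbers equal to $n-3$ and the rest equal to $-3$. Then $(p,\alpha,\beta,\mu)\to(1/3,4/9,1/9,7/27)$, and with $\lambda=\mu$ both sides of \eqref{eq:key} tend to $200/729$.

We apply Lemma \ref{key} twice. The first application gives a good value of $h$ in \eqref{eq:step}.

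\begin{prop}\label{round}
Let $t=0.7558$. If $k$ is sufficiently large and $23k/8\le n\le3k$, then $A(n,k)>t\binom{n-1}{k-1}$.
\end{prop}

\begin{proof}
Here $1/3\le p\le8/23$ and $1/2\le r\le8/15$. Put $\gamma=1-t$ and suppose that $\mu\le tp$, that is, $\beta\le r(\alpha-\gamma)$. By \eqref{eq:step} and Corollary \ref{weak}, $\beta\ge r(1-r)\alpha-o(1)$. Hence $r\alpha\ge\gamma-o(1)$, and so
$$\alpha\ge\alpha_0-o(1),\qquad \beta\le\tfrac8{15}(\alpha-\gamma),\qquad\text{where }\alpha_0=\tfrac{15}8\gamma=0.457875 .$$
In particular $\alpha\ge p$. For $\lambda=tp$, the left side of \eqref{eq:hyp} decreases with $p$ and the right side increases. At $p=8/23$ they are $2.803\ldots$ and $2.792\ldots$, so Lemma \ref{key} applies. Dividing \eqref{eq:key} by $1-tp$ gives
$$\alpha J(p)-\beta-p(1+2p)\le o(1),\qquad\text{where }J(p)=2+p-\frac{(1-p)(1-\gamma p)}{1-tp}.$$
Since $J(p)>1$, our bounds on $\alpha$ and $\beta$ imply
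\begin{equation}\label{eq:D}
\alpha_0J(p)-\tfrac7{15}\gamma-p(1+2p)\le o(1).
\end{equation}
We have $J'(p)\le1+(1+\gamma)/(1-tp)<3$ and $3\alpha_0<1+4p$. Thus the left side of \eqref{eq:D} decreases with $p$. At $p=8/23$ it exceeds
$$0.457875\cdot1.5382-0.11396-0.5898>0.0005,$$
which is a contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge4k$ the theorem, with its equality case, is proved in \cite{FC,WL}. So let $31k/8\le n<4k$. Then $1/4<p\le8/31$ and $1/3<r\le8/23$. If $\alpha=0$, the whole star is nonnegative and we are done. It remains to rule out the case $\alpha>0$ and $\beta\le r\alpha$.

Proposition \ref{round} applies to lists of $n-k$ numbers, so we may take $h=tr$ in \eqref{eq:step}. On the ground set $\{2,\dots,n\}$, let $\varphi(A)$ indicate that $x_1+x(A)<0$, and let $\psi(B)$ indicate that $x(B)\ge0$. Since $x_1$ is largest, $\varphi(A)\psi(B)=0$ whenever $A\subset B$. We apply Lemma \ref{spectral}, in which $\rho=r+o(1)$. Its bound increases with $\beta$ on $[0,1/2]$, so we may replace $\beta$ by $r\alpha$. Dividing by $r\alpha$ gives
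$$t\le\frac{(1+r)(2-r)}2\,\alpha+\frac{r(1+r)}2\sqrt{(1-\alpha)(1/r-\alpha)}+o(1).$$
As in \cite{FC,IKT}, bound the square root by $(1-\alpha)+(1/r-\alpha)/4$. This gives
$$t\le\frac{1+r}8\big[1+4r+(8-9r)\alpha\big]+o(1).$$
For $\alpha\le0.43$, the main term on the right increases in both $\alpha$ and $r$. At $\alpha=0.43$ and $r=8/23$ it equals $0.75566\ldots<t$. Hence $\alpha>0.43$ for large $k$.

Now apply Lemma \ref{key} with $\lambda=p$. Condition \eqref{eq:hyp} holds, because $q/p-2/q\ge23/8-62/23>1/10$. Using $\beta\le r\alpha$ and dividing \eqref{eq:key} by $q$, we get
$$(1-p^2/q)\,\alpha\le p(1+2p)+o(1).$$
The left side is at least $\frac{649}{713}\cdot0.43>0.3914$, whereas $p(1+2p)\le\frac{376}{961}<0.3913$. This contradiction completes the proof.
\end{proof}

\section{Small deviations and the ranges where the star fails}\label{small}

When $n=\ell k+1$, deleting one negative number leaves a list that splits into $\ell$ sets of size $k$, one of which must be nonnegative. When $n=\ell k+d$, we delete a further $d-1$ random numbers and need their sum to be small with constant probability. The next lemma plays the role that Feige's inequality \cite{Fe} plays in \cite{AHS}. It makes no assumption on the mean. Its proof uses truncation and fourth moments, as in \cite{Fe,HZZ}.

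\begin{lemma}\label{dev}
Let $w>0$, let $y_1\ge\dots\ge y_N\ge-w$ have mean $\bar y$, and let $0\le s\le N/6$. At least one of the following holds.
\begin{itemize}
\item[(a)] A random $s$-set $R$ satisfies $\Pr(y(R)\le w)\ge1/800$.
\item[(b)] We have $s\bar y\ge w/8$, and for every $j$ with $80s\le j\le N$, a random $j$-set $S$ satisfies $\Pr(y(S)<w)\le12800\,s/j$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Let $L=\lfloor N/(2s)\rfloor$, so that $3/8\le Ls/N\le1/2$. Put $b=\max\{w,y_L\}$ and $Q=\{i\le L:y_i\ge b\}$. Note that $|Q|=L$ if $b>w$. There are at least $N/2\ge3s$ numbers outside $Q$, and they lie in $[-w,b]$. Denote their mean by $\theta$ and their variance by $\sigma^2/s$.

Suppose first that $s\theta\le w-b/4+\sigma/20$. The set $R$ misses $Q$ with probability at least $1/2$. Condition on this event and put $D=y(R)-s\theta$. Then $\E D=0$ and $\frac23\sigma^2\le\E D^2\le\sigma^2$. Hoeffding's comparison with sampling with replacement \cite[Theorem 4]{Ho} gives $\E D^4\le3\sigma^4+4b^2\sigma^2$. To prove (a), it suffices to show that
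$$\Pr(D\le b/4-\sigma/20)\ge1/400.$$
If $\sigma\le b$, Cantelli's inequality gives $\Pr(D\le b/5)\ge1/26$. If $\sigma>b$, H\"older's inequality gives $\E|D|\ge(\E D^2)^{3/2}(\E D^4)^{-1/2}\ge\sigma/5$. Thus
$$\sigma/10\le\E D_-\le\sigma/20+\sigma\sqrt{\Pr(D\le-\sigma/20)},$$
and the required bound follows.

Suppose now that $s\theta>w-b/4+\sigma/20$. Put $y_i'=\min\{y_i,b\}$ and $\kappa=|Q|/N\le1/2$. The mean $\bar y'$ of these numbers satisfies
$$s\bar y'=(1-\kappa)s\theta+\kappa sb\ge b/8+\sigma/40 .$$
Indeed, if $b=w$ this follows from the first term alone, and if $b>w$ we use $\kappa s\ge3/8$. In particular $s\bar y\ge w/8$. The variance of the $y_i'$ is at most $\sigma^2/s+4\kappa b^2\le2(b+\sigma)^2/s$. Hence, for $j\ge80s$,
$$\E y'(S)\ge\frac{j(b+\sigma)}{40s}\ge2w,\qquad \Var y'(S)\le\frac{2j(b+\sigma)^2}{s}.$$
As $y(S)\ge y'(S)$, Chebyshev's inequality gives (b).
\end{proof}

We now turn to Theorem \ref{windows}. The upper bound is \eqref{eq:upper}. For the lower bound, write $n=\ell k+d$ and $\eta=d/k$, so that $1/k\le\eta\le c$. All implied constants below are absolute, and $c$ is sufficiently small.

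Let $W=[n-\ell]$ and $T=[n]\setminus W$. Let $g$ be the indicator of the negative $k$-subsets of $W$, and let $a$ be its mean. If $a=0$ there is nothing to prove. So assume $a>0$, which forces $x_i<0$ for all $i\in T$. It suffices to show that more than $a\binom{n-\ell}k$ nonnegative $k$-sets meet $T$. For $i\in T$ and a $(k-1)$-set $B\subset W$, let $\varphi_i(B)$ indicate that $x(B)+x_i\ge0$. Since every number in $W$ is at least $x_i$, we have $\varphi_i(B)g(A)=0$ whenever $B\subset A$.

We shall repeatedly use the following consequence of Lemma \ref{mixing} and Cauchy--Schwarz.
\begin{itemize}
\item[$(*)$] Let $|V|\ge2k+d-3$ and $k-2\le j\le k$. Let $\varphi$ be a $[0,1]$-valued function on the $j$-subsets of $V$, and let $\mathcal R$ contain a proportion at least $1/800$ of the $(d-1)$-subsets of $V$. Then the mean of $\varphi$ on $V\setminus R$, averaged over $R\in\mathcal R$, differs from its mean on $V$ by $O(\sqrt\eta)$.
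\end{itemize}

\begin{proof}[Proof of Theorem \ref{windows} for $\ell=3$]
Put $w=-x_{n-2}$. Let $\varphi=\frac13\sum_{i\in T}\varphi_i$. For a $(k-2)$-set $C\subset W$, let $\psi(C)$ be the proportion of pairs in $T$ that extend $C$ to a nonnegative set. Denote the means of $\varphi$ and $\psi$ by $\pi_1$ and $\pi_2$. The number of nonnegative $k$-sets meeting $T$ is at least
$$3\pi_1\binom{n-3}{k-1}+3\pi_2\binom{n-3}{k-2}\ge(1-O(\eta))\Big(\frac32\pi_1+\frac34\pi_2\Big)\binom{n-3}k .$$
So it is enough to prove that
\begin{equation}\label{eq:goal}
\tfrac32\pi_1+\tfrac34\pi_2\ge1.05\,a .
\end{equation}

We first record the form that Lemma \ref{spectral} takes on a ground set of size $(3+O(\eta))k$. There $\rho=1/2+O(\eta)$ and $\tau=1/8+O(\eta)$. Suppose that the expectation in that lemma is at least $(1/2-O(\sqrt\eta))z$. Bounding the square root by $z(1-y)/3+3y(1-z)/4$ and rearranging gives
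\begin{equation}\label{eq:expand}
y\ge(1-O(\sqrt\eta))\frac{12z}{9+23z}.
\end{equation}

\emph{Case 1: $a\le1/10$.} Let $\varphi^*=(\varphi_{n-2}+\varphi_{n-1})/2$. Fix a negative $k$-set $A\subset W$ and put $V=W\setminus A$. We claim that $\varphi^*$ has mean at least $1/2-O(\sqrt\eta)$ on $V$. Apply Lemma \ref{dev} to $V$ with $s=d-1$.

If (b) holds, then $\varphi_{n-2}$ has mean $1-O(\eta)$ on $V$, and the claim follows. Otherwise (a) holds. Take a $(d-1)$-set $R\subset V$ with $x(R)\le w$, and split $V\setminus R$ into two $(k-1)$-sets $B$ and $C$. Since $x(A)+x(R)+x_n<0$, we have
$$x(B)+x(C)+x_{n-2}+x_{n-1}>0,$$
so $\varphi_{n-2}(B)+\varphi_{n-1}(C)\ge1$. Averaging over the splits shows that $\varphi^*$ has mean at least $1/2$ on $V\setminus R$. Now $(*)$ proves the claim.

By the claim, we may apply \eqref{eq:expand} to $\varphi^*$ and $g$ on $W$. As $12/11.3>1.06$, we obtain $\frac32\pi_1\ge\E\varphi^*\ge1.05a$.

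\emph{Case 2: $a>1/10$.} Apply Lemma \ref{dev} to $W$ with $s=d-1$. Alternative (b) would give $a=O(\eta)$, so (a) holds. Fix a $(d-1)$-set $R\subset W$ with $x(R)\le w$, and put $U=W\setminus R$. Then $|U|=3k-2$, and $U$ together with any two elements of $T$ has nonnegative sum. Let $z,y_1,y_2$ be the means of $g,\varphi,\psi$ on $U$.

Partition $U$ into a $k$-set $A$ and two $(k-1)$-sets $B$ and $C$. If $A$ is negative, then $\varphi_i(B)+\varphi_j(C)\ge1$ for all distinct $i,j\in T$, and so $\varphi(B)+\varphi(C)\ge1$. For a random partition this gives $\E\,g(A)\varphi(B)\ge z/2$. Hence \eqref{eq:expand} holds with $y=y_1$.

Next partition $U$ into two $k$-sets and a $(k-2)$-set $C$. If both $k$-sets are negative, then $\psi(C)=1$. The least eigenvalue of $K$ on $U$ is $-1/2-O(\eta)$, so
$$y_2\ge\langle g,Kg\rangle\ge z^2-\tfrac12z(1-z)-O(\eta)=\tfrac12z(3z-1)-O(\eta).$$
Put $\xi=9+23z$. The two estimates and the AM--GM inequality give
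$$\tfrac32y_1+\tfrac34y_2\ge z\Big(\frac{18}{\xi}+\frac{9\xi}{184}-\frac{150}{184}\Big)-O(\sqrt\eta)\ge1.06z-O(\sqrt\eta).$$
Averaging over $R$ and using $(*)$, we get $\frac32\pi_1+\frac34\pi_2\ge1.06a-O(\sqrt\eta)$. Since $a>1/10$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{windows} for $\ell=2$]
Let $\pi$ and $\pi'$ be the means of $\varphi_{n-1}$ and $\varphi_n$. Since $\binom{n-2}{k-1}=(1-O(\eta))\binom{n-2}k$, it is enough to prove that $\pi+\pi'\ge3a/2$. Put $M=x(W)=-x_{n-1}-x_n$. As $a>0$, the number $w=-x_{n-2}$ is positive, and $w\le-x_{n-1}\le M/2$.

\emph{Case 1: $a>10^{-5}$.} Apply Lemma \ref{dev} to $W$ with $s=d-1$. As before, (b) would give $a=O(\eta)$, so (a) holds. Fix a $(d-1)$-set $R\subset W$ with $x(R)\le w$. The set $W\setminus R$ has $2k-1$ elements. In it, the complement $B$ of any negative $k$-set satisfies $x(B)>M-w\ge-x_n$, so $\varphi_{n-1}(B)=\varphi_n(B)=1$. By $(*)$, we have $\pi+\pi'\ge2a-O(\sqrt\eta)\ge3a/2$.

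\emph{Case 2: $a\le10^{-5}$ and $w\ge\sqrt\eta M$.} Apply Lemma \ref{dev} to $V=W\setminus\{n-2\}$ with $s=d-1$. Here $s\bar y=O(\eta M)<w/8$, so (a) holds. Take a $(d-1)$-set $R\subset V$ with $x(R)\le w$, and split $V\setminus R$ into two $(k-1)$-sets $B$ and $C$. Then $x(B)+x(C)\ge M$, so $\varphi_{n-1}(B)+\varphi_n(C)\ge1$. By $(*)$, the function $\varphi_{n-1}+\varphi_n$ has mean at least $1-O(\sqrt\eta)$ on $V$. At least half of the $(k-1)$-subsets of $W$ lie in $V$. Hence $\pi+\pi'\ge1/2-O(\sqrt\eta)\ge3a/2$.

\emph{Case 3: $a\le10^{-5}$ and $w<\sqrt\eta M$.} Put $s=\lfloor10^{-4}k\rfloor$. Choose a random $k$-set $A\subset W$, then a random $s$-set $R\subset A$, and then a random $(k-1)$-set $B\subset W\setminus R$.

Given that $A$ is negative, Lemma \ref{dev} applied to $A$ shows that $x(R)\le w$ with probability at least $1/800$, since (b) requires a positive mean. For such $R$ and small $c$,
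$$\E[x(B)\mid R]\ge\frac{(k-1)(1-\sqrt\eta)M}{2k+d-2-s}\ge\frac M2\ge-x_{n-1}.$$
By Corollary \ref{weak}, $\varphi_{n-1}(B)=1$ with conditional probability at least $1/5$. Thus
$$\E\,g(A)\varphi_{n-1}(B)\ge a/4000.$$

On the other hand, $A$ and $B$ are independent given $R$. Both $W\setminus A$ and $B$ are random sets disjoint from $R$. By Lemma \ref{mixing}, the variances of $\E[g(A)\mid R]$ and $\E[\varphi_{n-1}(B)\mid R]$ are at most $10^{-4}a$ and $10^{-4}\pi$, respectively. Therefore
$$a/4000\le a\pi+10^{-4}\sqrt{a\pi}.$$
If $\pi\le2a$, the right side is less than $a/6000$. Hence $\pi>2a$, which completes the proof.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Conjecture \ref{conj} remains open for $(3+c)k<n<31k/8$, and we have not computed $c$ or the lower bound on $k$ in Theorem \ref{main}. One loss in Section \ref{star} comes from using Corollary \ref{weak} at a ratio $\theta$ slightly above $1/2$. It gives about $\theta(1-\theta)$. By Theorem \ref{windows} and the symmetry $A(n,k)=A(n,n-k)$, the true value very close to $1/2$ is about $\theta^2$. A version of Theorem \ref{windows} with a substantial value of $c$ would therefore lower the constant $31/8$ as well.

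\item Ruci\'nski observed (see \cite{AHS}) that $\binom nk-A(n,k)$ is the largest number of edges in an $n$-vertex $k$-uniform hypergraph without a perfect fractional matching. Our theorems determine this number, and so confirm the conjecture of Ahlswede and Khachatrian \cite{AK}, in three ranges. The conjecture was verified for $n\ge4k$ and for $n\ge4(n-k)$ in \cite{WL}.

\item Milojevi\'c and Sudakov \cite{MiS} conjectured that, for $p\le1/3$, a positively weighted sum of independent Bernoulli$(p)$ variables is at least its mean with probability at least $p$. They showed that the star bound for $n\ge Ck$ and large $k$ implies this for $p<1/C$. Theorem \ref{main} thus proves their conjecture for $p<8/31$. It was known for $p\le1/4+\varepsilon$ with an unspecified $\varepsilon>0$ \cite{WL}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L. Khachatrian, Cone dependence---a basic combinatorial concept, \emph{Des. Codes Cryptogr.} 29 (2003).
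\bibitem{AHS} N. Alon, H. Huang and B. Sudakov, Nonnegative $k$-sums, fractional covers, and probability of small deviations, \emph{J. Combin. Theory Ser. B} 102 (2012), 784--796.
\bibitem{BM} T. Bier and N. Manickam, The first distribution invariant of the Johnson scheme, \emph{Southeast Asian Bull. Math.} 11 (1987).
\bibitem{CSS} A. Chowdhury, G. Sarkis and S. Shahriari, The Manickam--Mikl\'os--Singhi conjectures for sets and vector spaces, arXiv:1309.2212.
\bibitem{De} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).
\bibitem{FC} L. Fan and Y. Chen, A proof of the Manickam--Mikl\'os--Singhi conjecture, arXiv:2611.41040.
\bibitem{Fe} U. Feige, On sums of independent random variables with unbounded variance and estimating the average degree in a graph, \emph{SIAM J. Comput.} 35 (2006), 964--984.
\bibitem{HS} S. Hartke and D. Stolee, A branch-and-cut strategy for the Manickam--Mikl\'os--Singhi conjecture, arXiv:1302.3636.
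\bibitem{HZZ} S. He, J. Zhang and S. Zhang, Bounding probability of small deviation: a fourth moment approach, \emph{Math. Oper. Res.} 35 (2010).
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{IKT} E. Iarovikova, A. Kupavskii and A. Tian, Proof of the MMS conjecture, arXiv:2612.08455.
\bibitem{MM} N. Manickam and D. Mikl\'os, On the number of non-negative partial sums of a non-negative sum, \emph{Colloq. Math. Soc. J\'anos Bolyai} 52 (1987).
\bibitem{MS} N. Manickam and N. Singhi, First distribution invariants and EKR theorems, \emph{J. Combin. Theory Ser. A} 48 (1988).
\bibitem{MiS} A. Milojevi\'c and B. Sudakov, On the probability a weighted Bernoulli sum exceeds its mean, arXiv:2606.30287.
\bibitem{Po} A. Pokrovskiy, A linear bound on the Manickam--Mikl\'os--Singhi conjecture, arXiv:1308.2176.
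\bibitem{WL} J. Wen and B. Lv, Counting nonnegative $k$-sums: the Manickam--Mikl\'os--Singhi conjecture and beyond, arXiv:2612.12625.
\end{thebibliography}

\end{document}
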